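\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sq}{\mathcal S}
\newcommand{\np}{\nabla_{\!\perp}}
\newcommand{\ddt}{\frac{d}{dt}}
\allowdisplaybreaks

\begin{document}

\title[Global regularity in thin pipes]{Global regularity of the anisotropic
Navier--Stokes equations in thin pipes and of their hydrostatic limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
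We prove global regularity, for smooth data of any size, of the
three-dimensional system that arises from the Navier--Stokes equations with
anisotropic viscosity when the domain becomes thin in two directions. This is
the counterpart for pipes of the Cao--Titi theorem on the primitive equations of
a thin layer. We also treat the limit in which the cross-section of the pipe is
itself thin. It follows that, for data of a given size, the anisotropic
Navier--Stokes equations in a rectangular pipe with stress-free walls are
globally regular for all pairs of aspect ratios outside a compact set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Flows in thin domains are commonly modelled with eddy viscosities that are
smaller in the short directions than in the long ones. If the domain is a layer
and the viscosities scale as the squares of the lengths, the Navier--Stokes
equations converge to the primitive equations, see Az\'erad--Guill\'en
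\cite{AG}. Pipes, rivers and fjords are thin in two directions, and the same
scaling then leads to different limit systems.

This paper concerns the Navier--Stokes equations in the pipe
$\T\times(0,\pi\e)\times(0,\pi\e\delta)$, where $\T=\mathbb R/2\pi\mathbb Z$ and
$\e,\delta\in(0,1]$, with viscosities $1$, $\e^2$ and $\e^2\delta^2$ in the three
directions. Rescale the cross-section to $(0,\pi)^2$, write the velocity as
$(u,\e v,\e\delta w)$, and write the pressure as $P(x,t)+\e^2q(x,y,z,t)$. With
$U=(u,v,w)$, the equations become
\begin{align}
\partial_tu+U\cdot\nabla u-\Delta u+\partial_xP(x,t)+\e^2\partial_xq&=0,\label{eq1}\\
\partial_tv+U\cdot\nabla v-\Delta v+\partial_yq&=0,\label{eq2}\\
\delta^2(\partial_tw+U\cdot\nabla w-\Delta w)+\partial_zq&=0,\label{eq3}\\
\nabla\cdot U&=0.\label{eq4}
\end{align}
In this form the system makes sense for all $(\e,\delta)\in[0,1]^2$. It has three
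kinds of degenerate limits.
\begin{itemize}
\item If $\delta=0$ and $\e>0$, it is the system of viscous primitive equations.
\item If $\e=0$ and $\delta>0$, we call it the \emph{pipe equations}. The axial
velocity $u$ is driven by a pressure that depends on one space variable. The
cross-flow $V=(v,w)$ keeps both of its dynamical equations and a pressure that
depends on all three variables. This splitting of the pressure is that of the
duct flow model of Patankar--Spalding \cite{PS}, here with time dependence and
axial viscosity.
\item If $\e=\delta=0$, both degenerations occur. This describes a channel that
is much longer than wide and much wider than deep.
\end{itemize}

The first limit is well understood. Its study goes back to Lions--Temam--Wang
\cite{LTW}. Global regularity for large data was proved by Cao--Titi \cite{CT},
see also Kobelkov \cite{Kob}, Kukavica--Ziane \cite{KZ} and Hieber--Kashiwabara
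\cite{HK}, and \cite{Kas,LLTW} for recent work on growth bounds and on weak
solutions. Li--Titi \cite{LT19} deduced that, for $\e=1$, the Navier--Stokes
system (\ref{eq1})--(\ref{eq4}) is globally regular once $\delta$ is small in
terms of the data, see also Furukawa et al.\ \cite{FGH}.

We know of no corresponding result for small $\e$. The theory of thin domains
with isotropic viscosity, begun by Raugel--Sell \cite{RS}, concerns another
regime, in which the limit flow has fewer than three dimensions. The closest
work is that of Chemin--Gallagher--Paicu \cite{CGP}. Their rescaled system is
(\ref{eq1})--(\ref{eq4}) with $\delta=1$ but with vanishing axial viscosity, and
they solve it globally for small analytic data. The argument of Cao and Titi does
not apply to the pipe equations, since it needs the pressure to be independent
of one variable. Even the energy estimate is missing. The kinetic energy is
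$\int(u^2+\e^2v^2+\e^2\delta^2w^2)$, so at $\e=0$ it controls only $u$, and the
single constraint (\ref{eq4}) does not determine the two other components. Our
aim is to settle the global regularity problem for the two remaining limits, and
then for all sufficiently thin pipes.

We take the walls to be impermeable and stress-free:
$v=\partial_yu=\partial_yw=0$ at $y=0,\pi$, and $w=\partial_zu=\partial_zv=0$ at
$z=0,\pi$. After reflection in the walls, the problem is posed on $\T^3$ with the
conditions
\begin{gather}
\begin{gathered}
u,q\text{ are even in }y\text{ and }z,\\
v\text{ is odd in }y\text{ and even in }z,\qquad
w\text{ is even in }y\text{ and odd in }z,
\end{gathered}\label{par}\\
U|_{t=0}=U_0.\label{ic}
\end{gather}
The mean of $u$ is conserved, and a Galilean transformation in $x$ makes it zero.
We let $\mathcal H$ be the space of divergence-free fields in $L^2(\T^3)$ with
zero mean and the parities (\ref{par}). All tori carry the normalized measure,
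$\|\cdot\|_r$ is the norm of $L^r(\T^3)$, and the subscripts $x,y,z$ denote
derivatives.

\begin{definition}
A strong solution of (\ref{eq1})--(\ref{ic}) on $[0,T]$ is a field
$$
U\in L^\infty(0,T;H^2\cap\mathcal H)\cap L^2(0,T;H^3),\qquad
\partial_tU\in L^\infty(0,T;L^2),
$$
which satisfies (\ref{eq1})--(\ref{ic}) for some distributions $P(x,t)$ and $q$.
It is called smooth if $U\in C^\infty(\T^3\times[0,T])$.
\end{definition}

Our first theorem concerns the limit systems.

\begin{theorem}\label{thm1}
Let $(\e,\delta)\in[0,1]^2$ with $\e\delta=0$, and let
$U_0\in C^\infty(\T^3)\cap\mathcal H$. Then (\ref{eq1})--(\ref{ic}) has a global
smooth solution, which is unique among strong solutions. Moreover,
$$
\sup_{t\geq0}\|U\|_{H^2}^2+\int_0^\infty\|U\|_{H^3}^2dt\leq C,
$$
where $C$ depends only on $\e$, $\delta$ and an upper bound for $\|U_0\|_{H^3}$.
\end{theorem}

The new case is $\e=0$. The proof starts with an $L^\infty$ bound for $u$. We
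regard (\ref{eq1}) as a linear equation with a divergence-free drift, on which no
bound is needed, and use the iteration of Moser and Alikakos \cite{Al}. Li--Titi
\cite{LT17} used this iteration in the presence of a hydrostatic pressure. Next,
as in Chemin--Zhang \cite{CZ}, we split the cross-flow into a part $W$ that is
divergence-free on each cross-section and a potential part. The latter is $A_x$,
where $A$ is obtained from $u$ by a transverse operator of order $-1$.

The main step is an energy estimate for $W$. The equation of $W$ is forced by the
transverse divergence of $A_x\otimes A_x$. This stress is quadratic in $u_x$, so
it is only known to be integrable in time, whereas the energy method needs it to
be square integrable. We remove it by a quadratic change of unknown, a parabolic
version of a normal form (cf.\ Shatah \cite{Sh}). The point is that
$$
A_x\otimes A_x=-\tfrac12(\partial_t-\Delta)(A\otimes A)+\text{better terms},
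$$
and that $A$ is bounded because $u$ is. Once $W$ is in the energy class, we can
estimate $(u_y,u_z)$, $u_x$ and the axial vorticity, in this order. The case
$\e=\delta=0$ needs a different normal form and a weighted estimate.

\begin{theorem}\label{thm2}
For every $M>0$ there is $\kappa(M)>0$ with the following property. Let
$(\e,\delta)\in[0,1]^2$ and $U_0\in C^\infty(\T^3)\cap\mathcal H$ satisfy
$$
\min\{\e,\delta\}\leq\kappa(M),\qquad\|U_0\|_{H^3}\leq M.
$$
Then (\ref{eq1})--(\ref{ic}) has a unique global smooth solution, and for every
integer $m\geq1$,
\begin{equation}\label{unif}
\sup_{t\geq0}\|U\|_{H^{m-1}}^2+\int_0^\infty\|U\|_{H^m}^2dt
\leq C(M,m)\|U_0\|_{H^m}^2.
\end{equation}
\end{theorem}

Thus, for data of size $M$, the Navier--Stokes solution can become singular only
if $(\e,\delta)\in[\kappa(M),1]^2$. No relation between $\e$ and $\delta$ is
required. To prove Theorem \ref{thm2}, we construct norms in which the local
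theory is uniform on the closed square $[0,1]^2$, and combine Theorem \ref{thm1}
with a compactness argument. The theorem also justifies the limit systems,
uniformly in time.

\begin{corollary}\label{cor}
Let $U$ and $U'$ be the solutions given by Theorem \ref{thm2} for the same $U_0$
and for parameters $(\e,\delta)$ and $(\e',\delta')$. Then
$$
\sup_{t\geq0}\|U-U'\|_2\leq
C(M)\|U_0\|_{H^4}^2\big(|\e^2-\e'^2|+|\delta^2-\delta'^2|\big).
$$
In particular, the pipe equations approximate the Navier--Stokes equations with
error $O(\e^2)$, uniformly in $t$ and $\delta$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{stab} below, the inequality
$\|U'\cdot\nabla U'\|_{H^3}\leq C\|U'\|_{H^3}\|U'\|_{H^4}$, and (\ref{unif}) with
$m=2$ and $m=4$.
\end{proof}

\begin{remark}
The proofs use both the axial viscosity and the stress-free condition. We make no
claim for no-slip walls or for the system of \cite{CGP}. The compactness argument
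gives no explicit value of $\kappa(M)$.
\end{remark}

Section \ref{sec2} contains some inequalities and the decomposition of the
cross-flow, and Section \ref{sec3} the uniform local theory. The a priori
estimates for the limit systems are derived in Sections \ref{sec4} and
\ref{sec5}. The two theorems are proved in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

We write $\np=(\partial_y,\partial_z)$, $\nabla_H=(\partial_x,\partial_y)$, and
$$
\LL_0=\partial_t-\Delta,\qquad\LL=\partial_t+U\cdot\nabla-\Delta.
$$
In mixed norms, the indices $\perp$ and $H$ refer to the variables $(y,z)$ and
$(x,y)$. The average over $(y,z)$ is denoted by $\langle\cdot\rangle$. If
$U\in\mathcal H$, then $\partial_x\langle u\rangle=0$, so that
$\langle U\rangle=0$. Hence $\hat U(k)=0$ whenever $k_\perp=(k_2,k_3)$ vanishes.
We use the Poincar\'e inequality without comment.

\begin{lemma}\label{ineq}
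For functions $\phi,\psi$ on $\T^3$ and any coordinate derivative $\partial$,
\begin{align}
\|\phi\|_{L^4_HL^2_z}^2&\leq C\|\phi\|_2\|\phi\|_{H^1},\label{ia}\\
\|\phi\psi\|_2^2&\leq C\|(\phi,\phi_z)\|_2\|(\phi,\phi_z)\|_{H^1}
\|\psi\|_2\|\psi\|_{H^1},\label{ib}\\
\|\phi\psi\|_2&\leq C\|\phi\|_{H^1}(\|\psi\|_2+\|\np\psi\|_2),\label{icc}\\
\|\partial\phi\|_4^2&\leq3\|\phi\|_\infty\|\partial^2\phi\|_2.\label{id}
\end{align}
\end{lemma}

\begin{proof}
The first is the two-dimensional Ladyzhenskaya inequality for the function
$\|\phi\|_{L^2_z}$. The second follows from it, since
$\|\phi\psi\|_2\leq\|\phi\|_{L^4_HL^\infty_z}\|\psi\|_{L^4_HL^2_z}$ and
$\|\phi\|_{L^\infty_z}\leq C\|(\phi,\phi_z)\|_{L^2_z}$. For the third, use
$\|\phi\psi\|_2\leq\|\phi\|_{L^\infty_xL^4_\perp}\|\psi\|_{L^2_xL^4_\perp}$, the
trace theorem, and $H^{1/2}(\T^2)\subset L^4(\T^2)$. The last follows from
$\int(\partial\phi)^4=-3\int\phi(\partial\phi)^2\partial^2\phi$.
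\end{proof}

We now eliminate the pressures. For $k\in\mathbb Z^3$ with $k_\perp\neq0$, set
$$
a(k)=\begin{cases}
(\e^2\delta^2k_1,\ \delta^2k_2,\ k_3),&k_3\neq0,\\
(\e^2k_1,\ k_2,\ 0),&k_3=0.
\end{cases}
$$
For a field $F$ with the parities (\ref{par}), define $\PP F=\PP_{\e,\delta}F$ by
$$
\widehat{\PP F}(k)=\hat F(k)-\frac{k\cdot\hat F(k)}{k\cdot a(k)}\,a(k)
\quad(k_\perp\neq0),\qquad\widehat{\PP F}(k)=0\quad(k_\perp=0).
$$

\begin{lemma}\label{proj}
For $U$ with values in $\mathcal H$, system (\ref{eq1})--(\ref{eq3}) is
equivalent to
\begin{equation}\label{abs}
\LL_0U+\PP(U\cdot\nabla U)=0.
\end{equation}
With an absolute constant $C$, we have $\|\PP F\|_2\leq C\|F\|_{H^1}$ and
\begin{equation}\label{lip}
\|(\PP_{\e,\delta}-\PP_{\e',\delta'})F\|_2\leq
C\big(|\e^2-\e'^2|+|\delta^2-\delta'^2|\big)\|F\|_{H^3}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $k$-th Fourier coefficient of $\LL U$. By parity, its second
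component vanishes if $k_2=0$, and its third vanishes if $k_3=0$. For $k=0$ the
whole coefficient vanishes. If $k_\perp=0\neq k_1$, the equations only determine
$P$. If $k_\perp\neq0$, they say exactly that the coefficient is a multiple of
$a(k)$. This holds also for $\delta=0$ and $k_3\neq0$, where $\hat q(k)=0$ and
the third component is unrestricted. The multiple is fixed by
$\nabla\cdot\LL_0U=0$, which gives (\ref{abs}).

Since the $k_i$ are integers, $k\cdot a\geq\max\{1,|a|\}$. So the symbol of $\PP$
is bounded by $2|k|$. If $a'$ corresponds to $(\e',\delta')$, then
$|a/(k\cdot a)-a'/(k\cdot a')|\leq2|k||a-a'|$, and (\ref{lip}) follows.
\end{proof}

Let $|\phi|_m=\|(-\Delta)^{m/2}\phi\|_2$. For two-component fields put
$$
(V,V')_\delta=\int(V_1V_1'+\delta^2V_2V_2'),\qquad
|V|_{m,\delta}^2=|V_1|_m^2+\delta^2|V_2|_m^2.
$$
The vector $a_\perp=(a_2,a_3)$ does not depend on $\e$. For
$U=(u,V)\in\mathcal H$, define
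\begin{equation}\label{dec}
\hat A(k)=\frac{i\,a_\perp(k)}{k_\perp\cdot a_\perp(k)}\,\hat u(k),\qquad
G=A_x,\qquad W=V-G,
\end{equation}
with $\hat A(k)=0$ for $k_\perp=0$. Then $\np\cdot A=-u$ and $\np\cdot W=0$. Our
norms are
$$
E_m^2=|u|_m^2+\e^2|V|_{m,\delta}^2,\qquad Z_m=|W|_{m,\delta},\qquad
X_m^2=E_m^2+Z_m^2.
$$
We write $X_m(U)$ when the field has to be specified. The sequence $X_m$ is
nondecreasing and logarithmically convex in $m$.

\begin{lemma}\label{norms}
Let $U\in\mathcal H$ and $k_\perp\neq0$.

(i) The vector $a(k)$ is orthogonal to $\hat U(k)$ for the weights
$(1,\e^2,\e^2\delta^2)$. The vectors $a_\perp(k)$ and $\hat G(k)$ are orthogonal
to $\hat W(k)$ for the weights $(1,\delta^2)$.

(ii) For $m\geq0$, with an absolute constant $C$,
$$
|\np G|_{m,\delta}\leq|u|_{m+1},\qquad X_m\leq C|U|_m,\qquad
|U|_m+|U_z|_m\leq CX_{m+1}.
$$
\end{lemma}

\begin{proof}
The weighted products in (i) are multiples of $k\cdot\hat U=0$ and of
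$k_\perp\cdot\hat W=0$. In particular $Z_m\leq|V|_{m,\delta}$, which gives the
second inequality in (ii). For $k_3\neq0$,
$$
|(\hat A_1,\delta\hat A_2)|=\frac{\delta|\hat u|}{(\delta^2k_2^2+k_3^2)^{1/2}}
\leq\frac{|\hat u|}{|k_\perp|},
$$
and for $k_3=0$ the two outer expressions are equal. This proves the first
inequality. It also shows that $|k_\perp||\hat v|\leq|k|(|\hat W_1|+|\hat u|)$.
Finally, $|k_3\hat w|\leq|k_1\hat u|+|k_2\hat v|$, and $\hat w=0$ if $k_3=0$. The
third inequality follows.
\end{proof}

\section{Estimates uniform in the aspect ratios}\label{sec3}

In this section $(\e,\delta)\in[0,1]^2$ is arbitrary, and no constant depends on
it.

\begin{proposition}\label{bil}
Let $U=(u,V)$ and $U'=(u',V')$ belong to $H^{m+1}\cap\mathcal H$, where $m\geq1$,
and set
$$
\Sigma=\sum_{i+j=m-1}\big(X_{i+1}(U)X_{i+2}(U)X_{j+1}(U')X_{j+2}(U')\big)^{1/2}.
$$
Then
\begin{align*}
|U\cdot\nabla u'|_{m-1}+\e|U\cdot\nabla V'|_{m-1,\delta}&\leq C_m\Sigma,\\
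|U\cdot\nabla V'|_{m-1,\delta}&\leq C_m\Sigma
+C_m\sum_{i+j=m-1}|u|_{i+1}|u'|_{j+2}.
\end{align*}
\end{proposition}

\begin{proof}
By the Leibniz rule, (\ref{ib}) and Lemma \ref{norms}, every $\psi$ with zero
mean satisfies
$$
|U\psi|_{m-1}\leq C_m\sum_{i+j=m-1}
\big(X_{i+1}(U)X_{i+2}(U)|\psi|_j|\psi|_{j+1}\big)^{1/2}.
$$
Taking for $\psi$ the first derivatives of $u'$, $\e v'$ and $\e\delta w'$, we
obtain the first estimate. For the second, write
$$
U\cdot\nabla V'=U\cdot\nabla W'+V\cdot\np G'+uG'_x.
$$
The first two terms are bounded by $C_m\Sigma$ in the same way, because
$|\np G'|_{j,\delta}\leq|u'|_{j+1}$. For the third, use the Leibniz rule,
(\ref{icc}) and $|G'_x|_{j,\delta}\leq|\np G'_x|_{j,\delta}\leq|u'|_{j+2}$.
\end{proof}

For a solution on $[0,T]$, let
$$
\Theta(T)=\sup_{0\leq t\leq T}X_1^2+\int_0^TX_2^2dt.
$$
This quantity controls all higher norms.

\begin{proposition}\label{local}
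Let $U_0\in C^\infty(\T^3)\cap\mathcal H$.

(i) If $U$ is a smooth solution on $[0,T]$ and $\Theta(T)\leq K$, then for
$m\geq1$,
$$
\sup_{0\leq t\leq T}X_m^2+\int_0^TX_{m+1}^2dt\leq C(K,m)X_m(U_0)^2.
$$

(ii) There is a smooth solution on an interval $[0,\tau]$, with
$\Theta(\tau)\leq X_1(U_0)^2+1$, where $\tau>0$ depends only on an upper bound
for $X_3(U_0)$. It can be continued as long as $\Theta$ stays bounded.

(iii) There is an absolute constant $\eta_0>0$ such that, if
$\|U_0\|_{H^1}\leq\eta_0$, then the solution is global and $\Theta\leq1$.
\end{proposition}

\begin{proof}
(i) Pair (\ref{abs}) with $(-\Delta)^mU$ for the weights
$(1,\e^2,\e^2\delta^2)$, and pair its last two components with $(-\Delta)^mW$ for
the weights $(1,\delta^2)$. By Lemma \ref{norms}(i), $\PP$ can be omitted in both
pairings, and $\LL_0G$ does not contribute to the second. For $i+j=m-1$,
logarithmic convexity gives
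$$
X_{i+1}X_{j+1}\leq X_1X_m,\quad X_{i+2}X_{j+2}\leq X_2X_{m+1},\quad
|u|_{i+1}|u|_{j+2}\leq|u|_1|u|_{m+1}.
$$
Proposition \ref{bil} therefore yields
\begin{align}
\frac12\ddt E_m^2+E_{m+1}^2&\leq C(X_1X_2X_m)^{1/2}X_{m+1}^{3/2},\label{Em}\\
\frac12\ddt Z_m^2+Z_{m+1}^2&\leq C(X_1X_2X_m)^{1/2}X_{m+1}^{3/2}
+CX_1E_{m+1}Z_{m+1}.\label{Zm}
\end{align}
The last term is at most $\frac12Z_{m+1}^2+C_1E_{m+1}^2$, with
$C_1=C_1(K,m)\geq1$. Put $\Psi_j=E_j^2+Z_j^2/(2C_1)$, which is comparable to
$X_j^2$. Add (\ref{Em}) to $1/(2C_1)$ times (\ref{Zm}). The Young inequality then
gives
$$
\ddt\Psi_m+\frac12\Psi_{m+1}\leq C(K,m)X_2^2\Psi_m,
$$
and (i) follows from the Gronwall inequality.

(ii) For $m=1$, the sum of (\ref{Em}) and (\ref{Zm}) implies
\begin{equation}\label{X1}
\frac12\ddt X_1^2+X_2^2\leq C_0X_1X_2^2.
\end{equation}
This inequality and (i) hold equally for the Fourier--Galerkin approximations of
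(\ref{abs}). As long as such an approximation has $\Theta\leq X_1(U_0)^2+1$, part
(i) bounds $X_3$, and hence $X_2$, in terms of $X_3(U_0)$. By (\ref{X1}),
$\Theta(t)\leq X_1(U_0)^2+Ct$ during that time. So the bound on $\Theta$ holds up
to $\tau=1/C$. By (i) and Lemma \ref{norms}, the approximations are bounded on
$[0,\tau]$ in every $H^m$, and by (\ref{abs}) so are their time derivatives. A
subsequence converges to a smooth solution. If $\Theta$ stays bounded, then so
does $X_3$, and the construction can be repeated with a fixed time step.

(iii) If $X_1(U_0)<1/(2C_0)$, then (\ref{X1}) shows that $X_1$ is nonincreasing
and $\Theta\leq2X_1(U_0)^2$. Now use (ii) and $X_1(U_0)\leq C\|U_0\|_{H^1}$.
\end{proof}

\begin{proposition}\label{stab}
Let $U$ and $U'$ be strong solutions on $[0,T]$ with the same initial value, for
parameters $(\e,\delta)$ and $(\e',\delta')$. Suppose that their norms in
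$L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ are at most $K$. If the parameters coincide,
then $U=U'$. If $U'$ is smooth, then
$$
\sup_{0\leq t\leq T}\|U-U'\|_2\leq
C(K)\big(|\e^2-\e'^2|+|\delta^2-\delta'^2|\big)
\|U'\cdot\nabla U'\|_{L^2(0,T;H^3)}.
$$
\end{proposition}

\begin{proof}
The difference $R=U-U'$ satisfies
$$
\LL_0R+\PP_{\e,\delta}(U\cdot\nabla R+R\cdot\nabla U')=F,\qquad
F=(\PP_{\e',\delta'}-\PP_{\e,\delta})(U'\cdot\nabla U').
$$
Let $E_j,Z_j,X_j$ be the norms of $R$ for the parameters $(\e,\delta)$, and let
$\lambda=\|U\|_{H^2}+\|U'\|_{H^2}$. The pairings used above and Proposition
\ref{bil} with $m=1$ give, with $C=C(K)$,
\begin{align*}
\frac12\ddt E_1^2+E_2^2&\leq C(\lambda X_1)^{1/2}X_2^{3/2}+C\|F\|_2X_2,\\
\frac12\ddt Z_1^2+Z_2^2&\leq C(\lambda X_1)^{1/2}X_2^{3/2}+C\|F\|_2X_2
+C(E_2+\lambda X_1)Z_2.
\end{align*}
As before, a combination $\Psi_1$ comparable to $X_1^2$ satisfies
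$\ddt\Psi_1\leq C\lambda^2\Psi_1+C\|F\|_2^2$. Since $\Psi_1(0)=0$ and
$\|R\|_2\leq CX_1$, both claims follow from the Gronwall inequality and
(\ref{lip}).
\end{proof}

\section{A priori estimates for the pipe equations}\label{sec4}

In this section and the next, $U$ is a smooth solution on $[0,T]$ with
$\|U_0\|_{H^3}\leq M$. Constants may depend on $\e$, $\delta$ and $M$, but not on
$T$. We abbreviate bounds with such constants as follows:
\begin{align*}
\phi\in\Sq\quad&\text{means}\quad\int_0^T\|\phi\|_2^2dt\leq C,\\
\phi\in\EE^j\quad&\text{means}\quad
\sup_{0\leq t\leq T}\|\phi\|_{H^j}^2+\int_0^T\|\phi\|_{H^{j+1}}^2dt\leq C.
\end{align*}
We also set $\rho(t)=\|\nabla u(t)\|_2$.

\begin{proposition}[\textbf{$L^\infty$ estimate on $u$}]\label{bdd}
Let $\e=0$ and $\delta\in[0,1]$. Then $u\in\EE^0$ and
$\sup_{0\leq t\leq T}\|u\|_\infty\leq C$.
\end{proposition}

\begin{proof}
We have $\LL u=-P_x$ and $\langle u\rangle=0$. Averaging over the cross-section,
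we see that we may take $P=-\langle u^2\rangle$. Multiplication by $u$ gives
$\frac12\ddt\|u\|_2^2+\rho^2=0$, so $u\in\EE^0$. For $r\geq4$, multiplication by
$|u|^{r-2}u$, integration by parts and the Young inequality give
\begin{equation}\label{Lr}
\ddt\|u\|_r^r+\frac{r(r-1)}2\int|u|^{r-2}|\nabla u|^2
\leq\frac{r(r-1)}2\int P^2|u|^{r-2}.
\end{equation}
Since $P$ depends on one space variable,
$\|P\|_\infty\leq\|P\|_1+C\|P_x\|_1\leq C\rho$. With $r=12$ we get
$\ddt\|u\|_{12}^2\leq C\rho^2$, and thus $\|P\|_6\leq\|u\|_{12}^2\leq C$.

Now let $g=|u|^{r/2}$. In the rest of the proof, constants do not depend on $r$.
From (\ref{Lr}), $|u|^{r-2}\leq1+g^2$ and the bound on $\|P\|_6$,
$$
\ddt\|g\|_2^2+\|g\|_{H^1}^2\leq Cr^2(1+\|g\|_3^2)
\leq Cr^2\big(1+\|g\|_1^{2/5}\|g\|_{H^1}^{8/5}\big).
$$
Hence $\ddt\|g\|_2^2+\frac12\|g\|_2^2\leq Cr^{10}(1+\|g\|_1^2)$. It follows that
the numbers $\mu_r=\max\{1,\|u_0\|_\infty,\sup_t\|u\|_r\}$ satisfy
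$\mu_r\leq(Cr^{10})^{1/r}\mu_{r/2}$. The product of these factors over
$r=4,8,16,\dots$ converges, and $\mu_2\leq C$.
\end{proof}

\begin{proposition}[\textbf{Energy estimate on $W$}]\label{enW}
Let $\e=0$ and $\delta\in(0,1]$. Then $W\in\EE^0$.
\end{proposition}

\begin{proof}
Let $\QQ$ be the projection onto fields with zero transverse divergence that is
orthogonal for $(\cdot,\cdot)_\delta$. It commutes with derivatives, maps $V$ to
$W$, and annihilates $(q_y,\delta^{-2}q_z)$. Write
$$
N(V,V')=\partial_y(V_1V')+\partial_z(V_2V').
$$
Then $U\cdot\nabla V=(uV)_x+N(V,V)$, and (\ref{eq2})--(\ref{eq3}) give
$$
\LL_0W=-\QQ\big[(uV)_x+N(V,V)\big].
$$
We introduce the new unknown
$$
Y=W-B,\qquad B=\tfrac12\QQ N(A,A).
$$
Since $A_x=G$, the Leibniz rule gives $\LL_0B=\QQ[J-N(G,G)]$, where
$$
J=\tfrac12N(\LL_0A,A)+\tfrac12N(A,\LL_0A)-N(A_y,A_y)-N(A_z,A_z).
$$
The term $N(G,G)$ thus cancels in the equation for $Y$:
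\begin{equation}\label{eqY}
\LL_0Y=-\QQ\big[(uV)_x+J+N(W,W)+N(W,G)+N(G,W)\big].
\end{equation}
Note that $\np\cdot Y=0$ and $\langle Y\rangle=0$.

We first collect bounds on $A$ and $B$. By (\ref{dec}), $A=\mathcal Ku$, where
$\mathcal K$ is a multiplier in $(y,z)$ that annihilates functions of $x$. As
$\delta>0$, the Calder\'on--Zygmund theory shows that
$\mathcal K:L^r(\T^2)\to W^{1,r}(\T^2)$ and $\QQ:L^r(\T^2)\to L^r(\T^2)$ are
bounded for $1<r<\infty$. By Proposition \ref{bdd}, $A$ is therefore bounded, and
on every cross-section
$$
\|B\|_{L^r(\T^2)}+\|\np A\|_{L^r(\T^2)}\leq C_r\|u\|_{L^r(\T^2)}\leq C_r.
$$
Also $\|\nabla A\|_{L^2_xL^4_\perp}+\|\nabla\np A\|_2\leq C\rho$. Put
$\sigma=\|u\|_6$, so that $\sigma\leq C\min\{1,\rho\}$. We obtain
\begin{equation}\label{AB}
\begin{gathered}
\|B\|_6+\|\np A\|_6\leq C\sigma,\qquad\|B\|_{H^1}\leq C\rho,\\
\big\|(|B|+|\np A|)|\nabla A|\big\|_2\leq C\rho.
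\end{gathered}
\end{equation}
Let $\Gamma=\rho+\sigma\|Y\|_3$. From $V=Y+B+G$ and
$\LL_0A=-\mathcal K[(u^2)_x+\np\cdot(uV)]$ we get
\begin{equation}\label{LA}
\|uV\|_2+\|\LL_0A\|_2\leq C\Gamma.
\end{equation}

We now pair (\ref{eqY}) with $Y$, and claim that each term on the right is
bounded by $C\Gamma\|\nabla Y\|_2$. For $(uV)_x$, $J$, $N(B,G)$ and $N(G,B)$,
this follows from one integration by parts and (\ref{AB})--(\ref{LA}). Since
$\np\cdot W=0$,
$$
|(N(W,W),Y)_\delta|=|(W\cdot\np Y,B)_\delta|
\leq C\sigma(\|Y\|_3+\sigma)\|\nabla Y\|_2\leq C\Gamma\|\nabla Y\|_2.
$$
In the two remaining terms we use $\np\cdot G=-u_x$ and $G=A_x$, and integrate by
parts in $x$:
\begin{align*}
(N(G,Y),Y)_\delta&=-\tfrac12(u_xY,Y)_\delta=(uY,Y_x)_\delta,\\
(N(Y,G),Y)_\delta&=-(Y_x\cdot\np A,Y)_\delta-(Y\cdot\np A,Y_x)_\delta.
\end{align*}
Both are bounded by $C\sigma\|Y\|_3\|\nabla Y\|_2$, which proves the claim.

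Since $\|Y\|_3^2\leq C\|Y\|_2\|\nabla Y\|_2$ and $\sigma^4\leq C\rho^2$, the Young
inequality gives
$$
\ddt|Y|_{0,\delta}^2+|Y|_{1,\delta}^2\leq C\rho^2\big(1+|Y|_{0,\delta}^2\big).
$$
As $\int_0^T\rho^2dt\leq C$, we conclude that $Y\in\EE^0$. By (\ref{AB}),
$B\in\EE^0$ as well.
\end{proof}

\begin{proposition}[\textbf{$H^1$ estimates}]\label{H1pipe}
Let $\e=0$ and $\delta\in(0,1]$. Then $u,W\in\EE^1$, and hence $\Theta(T)\leq C$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\np u$.} By Proposition \ref{enW} and Lemma \ref{norms},
$\np V\in\Sq$. For $\partial\in\{\partial_y,\partial_z\}$, the pressure drops out
of the equation for $\partial u$:
$$
\LL\partial u=-u_x\partial u-\partial V\cdot\np u.
$$
Multiplying by $\partial u$, and using (\ref{id}) and Proposition \ref{bdd}, we
find
\begin{align*}
\frac12\ddt\|\np u\|_2^2+\|\nabla\np u\|_2^2
&\leq C(\rho+\|\np V\|_2)\|\np u\|_4^2\\
&\leq C(\rho+\|\np V\|_2)\|\nabla\np u\|_2.
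\end{align*}
Hence $\np u\in\EE^0$.

\emph{Step 2: $u_x$.} Multiply (\ref{eq1}) by $-u_{xx}$. The pressure term
vanishes because $\langle u\rangle=0$. By (\ref{icc}),
$\|G\cdot\np u\|_2\leq C\|\np u\|_{H^1}\|u_x\|_2$. Moreover,
$$
\int(W\cdot\np u)u_{xx}=-\int(W_x\cdot\np u)u_x=\int u\,W_x\cdot\np u_x.
$$
Since $u$ is bounded, it follows that
$$
\ddt\|u_x\|_2^2+\|\nabla u_x\|_2^2
\leq C(\rho^2+\|W_x\|_2^2)+C\|\np u\|_{H^1}^2\|u_x\|_2^2.
$$
Thus $u\in\EE^1$. Consequently $\np G\in\EE^0$ and $V_x\in\Sq$.

\emph{Step 3: the axial vorticity.} By (\ref{dec}),
$\zeta:=v_z-\delta^2w_y=\partial_zW_1-\delta^2\partial_yW_2$, so $\zeta\in\Sq$.
Eliminating $q$ from (\ref{eq2})--(\ref{eq3}), we get
$$
\LL\zeta=u_x\zeta-u_zv_x+\delta^2u_yw_x.
$$
Multiply by $\zeta$ and move the derivatives off $u$. This gives
\begin{align*}
\frac12\ddt\|\zeta\|_2^2+\|\nabla\zeta\|_2^2
&=\int u\,(v_x\zeta_z-\delta^2w_x\zeta_y-\zeta\zeta_x)\\
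&\leq C(\|V_x\|_2+\|\zeta\|_2)\|\nabla\zeta\|_2.
\end{align*}
So $\zeta\in\EE^0$. As $\np\cdot W=0$, we obtain $\np W\in\EE^0$, and therefore
$\np V\in\EE^0$.

\emph{Step 4: $W$.} By (\ref{icc}),
$$
\|U\cdot\nabla V\|_2\leq C\|V_x\|_2+C\|\np V\|_{H^1}\|\np V\|_2.
$$
Hence $\LL_0W=-\QQ(U\cdot\nabla V)\in\Sq$, and multiplication by $-\Delta W$
gives $W\in\EE^1$.
\end{proof}

\section{A priori estimates for shallow cross-sections}\label{sec5}

In this section $\delta=0$, so $q$ does not depend on $z$. We write $\bar\phi$
for the average of $\phi$ in $z$, and $\tilde\phi=\phi-\bar\phi$. Following
Cao--Titi \cite{CT}, we split $(u,v)$ into
$$
b=(\bar u,\bar v),\qquad f=(\tilde u,\tilde v).
$$
Then $\nabla_H\cdot b=0$ and $w=-\int_0^z\nabla_H\cdot f\,dz'$, the last integral
being taken with respect to Lebesgue measure. Averaging
(\ref{eq1})--(\ref{eq2}) in $z$ and subtracting, we obtain
\begin{align}
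\LL_0b+b\cdot\nabla_Hb+(P_x+\e^2q_x,\,q_y)&=-\nabla_H\cdot\overline{f\otimes f},
\label{bt}\\
\LL f+f\cdot\nabla_Hb&=\nabla_H\cdot\overline{f\otimes f}.\label{bc}
\end{align}
By (\ref{ia}), if $\theta$ does not depend on $z$, then
\begin{equation}\label{tri}
\int|\theta|\phi^2\leq C\|\theta\|_2\|\phi\|_2\|\phi\|_{H^1}.
\end{equation}

For $\e>0$, the energy identity gives $b,f\in\EE^0$. The next proposition
replaces it when $\e=0$.

\begin{proposition}[\textbf{Energy estimate on $v$}]\label{corner}
Let $\e=\delta=0$. Then $b,f\in\EE^0$ and $\bar u\in\EE^1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} Let $\alpha=A_1=-\partial_y^{-1}\bar u$, where
$\partial_y^{-1}$ is the primitive with zero mean in $y$. This function does not
depend on $z$, it is bounded by Proposition \ref{bdd}, and
$$
\alpha_x=\bar v,\qquad\alpha_y=-\bar u,\qquad\|\bar v\|_2\leq\rho.
$$
We set $Y=\tilde v+\frac12\alpha\tilde u$, so that $\bar Y=0$. The product rule
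reads
$$
\LL(\alpha\tilde u)=\alpha\LL\tilde u+\tilde u\LL\alpha
-2\bar v\tilde u_x+2\bar u\tilde u_y.
$$
Combining it with (\ref{bc}) and $\bar v_y=-\bar u_x$, we get
\begin{equation}\label{eqY2}
\LL Y=-(\tilde u\bar v)_x+R+\nabla_H\cdot S+R_0,
\end{equation}
where
\begin{gather*}
R=\tilde v\bar u_x+\bar u\tilde u_y-\tfrac12\alpha f\cdot\nabla_H\bar u
+\tfrac12\tilde u\LL\alpha,\\
S=\overline{f\tilde v}+\tfrac12\alpha\,\overline{f\tilde u},\qquad
R_0=\tfrac12\big(\bar u\,\overline{\tilde u\tilde v}
-\bar v\,\overline{\tilde u^2}\big).
\end{gather*}

From $\LL_0\bar u=-\partial_x(P+\overline{u^2})-\partial_y\overline{uv}$ we find
$$
\LL\alpha=\partial_y^{-1}\partial_x\big(P+\overline{u^2}\big)+\overline{uv}
+u\bar v-\bar uv.
$$
Recall that $P=-\langle u^2\rangle$, so $\|P_x\|_2\leq C\rho$. Since
$v=\bar v+Y-\frac12\alpha\tilde u$, it follows that
$$
\|\LL\alpha\|_2\leq C\rho+C\|u\|_6\|Y\|_3\leq C\rho(1+\|\nabla Y\|_2).
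$$
Thus $|R|$ is bounded by $C|Y||\nabla_H\bar u|$ plus a function whose $L^2$ norm
is at most $C\rho(1+\|\nabla Y\|_2)$. By (\ref{tri}),
\begin{equation}\label{RY}
\int|R||Y|\leq C\rho(1+\|Y\|_2)\|\nabla Y\|_2.
\end{equation}
Multiply (\ref{eqY2}) by $Y$. The terms with $S$ and $R_0$ do not contribute,
because they do not depend on $z$. Since $\|\tilde u\bar v\|_2\leq C\rho$, we
obtain
$$
\ddt\|Y\|_2^2+\|\nabla Y\|_2^2\leq C\rho^2(1+\|Y\|_2^2).
$$
Hence $Y\in\EE^0$. As $\alpha\tilde u$ is bounded and
$\|\alpha\tilde u\|_{H^1}\leq C\rho$, also $f\in\EE^0$. This implies
$R_0\in\Sq$ and, by (\ref{ia}), $S\in\Sq$.

\emph{Step 2: a weighted estimate.} We claim that $Y\nabla u\in\Sq$. We use a
convex function of the bounded unknown $u$ as a weight, a device familiar from
systems with quadratic growth, see \cite{BF}. Integration of $\LL(u^2Y^2)$ over
$\T^3$ gives
\begin{multline*}
\ddt\|uY\|_2^2+2\|Y\nabla u\|_2^2+2\|u\nabla Y\|_2^2\\
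=-8\int uY\,\nabla u\cdot\nabla Y-2\int P_xuY^2+2\int u^2Y\,\LL Y.
\end{multline*}
Insert (\ref{eqY2}) and integrate by parts in the terms in divergence form. We
have $|\nabla(u^2Y)|\leq C(|Y\nabla u|+|\nabla Y|)$. By (\ref{tri}), (\ref{RY})
and $\|Y\|_2\leq C$, the right-hand side is at most
$$
C\big(\rho+\|\nabla Y\|_2+\|S\|_2+\|R_0\|_2\big)
\big(\|Y\nabla u\|_2+\|\nabla Y\|_2\big).
$$
The claim follows from the Young inequality and Step 1.

\emph{Step 3: the average $\bar u$.} By Step 2,
$$
\overline{\tilde v\tilde u_y}=\overline{\tilde vu_y}
=\overline{Yu_y}-\tfrac12\alpha\,\overline{\tilde uu_y}\in\Sq.
$$
The terms $P_x$, $\bar u\bar u_x$, $\overline{\tilde u\tilde u_x}$ and
$\overline{\tilde u\tilde v_y}$ belong to $\Sq$ because $u$ is bounded. So the
first component of (\ref{bt}) has the form
$$
\LL_0\bar u+\bar v\bar u_y=F,\qquad F\in\Sq.
$$
Multiply first by $-\bar u_{yy}$. By (\ref{id}),
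$$
\int\bar v\bar u_y\bar u_{yy}=\frac12\int\bar u_x\bar u_y^2
\leq C\rho\|\bar u_{yy}\|_2,
$$
and therefore $\bar u_y\in\EE^0$. Next multiply by $-\bar u_{xx}$. By
(\ref{icc}), $\|\bar v\bar u_y\|_2\leq C\|\bar u_y\|_{H^1}\|\bar u_x\|_2$, so
$$
\ddt\|\bar u_x\|_2^2+\|\nabla\bar u_x\|_2^2
\leq C\|\bar u_y\|_{H^1}^2\|\bar u_x\|_2^2+C\|F\|_2^2.
$$
We conclude that $\bar u\in\EE^1$, and then
$\bar v=-\partial_y^{-1}\bar u_x\in\EE^0$.
\end{proof}

From here on the argument is that of Cao--Titi \cite{CT}, with $L^4$ in place of
$L^6$ as in \cite{HK}. We give the details, since they have to cover $\e=0$.

\begin{proposition}[\textbf{$H^1$ estimates}]\label{H1sh}
Let $\delta=0$ and $\e\in[0,1]$. Then $\Theta(T)\leq C$.
\end{proposition}

\begin{proof}
We know that $b,f\in\EE^0$. In particular $\int_0^T\|b\|_4^4dt\leq C$, by
(\ref{ia}).

\emph{Step 1: $f$ in $L^4$.} Let $D=\||f||\nabla f|\|_2$ and
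$g=(\overline{|f|^2})^{1/2}$. Each component of $f$ vanishes somewhere on each
vertical line, so $\||f|^2\|_{H^1}\leq CD$. Multiply (\ref{bc}) by $|f|^2f$.
Using (\ref{tri}) and the two-dimensional inequality
$\|g\|_6^3\leq C\|g\|_4^2\|g\|_{H^1}$, we get
\begin{align*}
\frac14\ddt\|f\|_4^4+D^2&\leq\int|\nabla b||f|^4+C\int g^2|f|^2|\nabla f|\\
&\leq C\|\nabla b\|_2\|f\|_4^2D+C\|g\|_6^3D\\
&\leq C(\|\nabla b\|_2+\|\nabla f\|_2)\|f\|_4^2D.
\end{align*}
By the Gronwall inequality, $\sup_t\|f\|_4\leq C$ and $|f||\nabla f|\in\Sq$.

\emph{Step 2: $f\cdot\nabla_Hb\in\Sq$.} If $\e>0$, multiply (\ref{bt}) by
$-(\Delta\bar u,\e^2\Delta\bar v)$. The pressure terms vanish, the right-hand
side of (\ref{bt}) is in $\Sq$, and
$\|b\cdot\nabla b\|_2^2\leq C\|b\|_4^2\|\nabla b\|_2\|\Delta b\|_2$. Hence
$b\in\EE^1$, and the claim follows from
$\|f\cdot\nabla_Hb\|_2\leq C\|f\|_4\|b\|_{H^2}$. If $\e=0$, Proposition
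\ref{corner} allows the same estimate for the terms containing $\nabla_H\bar u$
or $\bar v_y=-\bar u_x$. The only other term is $\tilde u\bar v_x$, which is in
$\Sq$ because $u$ is bounded.

\emph{Step 3: $f_z$.} Differentiating (\ref{bc}) in $z$ gives
$$
\LL f_z=-f_z\cdot\nabla_Hb-f_z\cdot\nabla_Hf+(\nabla_H\cdot f)f_z.
$$
Multiply by $f_z$. Use (\ref{tri}) for the first term on the right. In the other
two, integrate by parts in $z$ so that one factor $f_z$ becomes $f$. This yields
$$
\ddt\|f_z\|_2^2+\|\nabla f_z\|_2^2\leq C\|\nabla b\|_2^2\|f_z\|_2^2+CD^2,
$$
and so $f_z\in\EE^0$.

\emph{Step 4: $\nabla f$.} By Steps 1 and 2,
$F:=\LL_0f+b\cdot\nabla_Hf+wf_z\in\Sq$. By (\ref{ia}) and (\ref{ib}),
$$
\|b\cdot\nabla_Hf\|_2^2+\|wf_z\|_2^2
\leq C\big(\|b\|_4^2+\|f_z\|_2\|f_z\|_{H^1}\big)\|\nabla f\|_2\|\Delta f\|_2.
$$
Multiplication by $-\Delta f$ therefore gives
$$
\ddt\|\nabla f\|_2^2+\|\Delta f\|_2^2
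\leq C\big(\|b\|_4^4+\|f_z\|_{H^1}^2\big)\|\nabla f\|_2^2+C\|F\|_2^2.
$$
Hence $f\in\EE^1$. If $\e>0$, we have shown that $u,v\in\EE^1$. If $\e=0$, we
have shown that $u,\tilde v\in\EE^1$. Since
$X_m^2=|u|_m^2+\e^2|v|_m^2+|\tilde v|_m^2$ when $\delta=0$, the proof is
complete.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec6}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Proposition \ref{local}(ii) provides a local smooth solution, and it is unique
among strong solutions by Proposition \ref{stab}. By Proposition \ref{H1pipe} if
$\delta>0$, and by Proposition \ref{H1sh} if $\delta=0$, the quantity $\Theta(T)$
is bounded independently of $T$ on the maximal interval of existence. The
solution is therefore global. The stated bound follows from Proposition
\ref{local}(i) with $m=3$ and Lemma \ref{norms}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
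We begin with a compactness property. Let $U_n$ be strong solutions on $[0,T]$
for parameters $(\e_n,\delta_n)\to(\e_*,\delta_*)$, bounded in
$L^\infty(0,T;H^2)\cap L^2(0,T;H^3)$. By Lemma \ref{proj}, $\partial_tU_n$ is
bounded in $L^\infty(0,T;L^2)$. By the Aubin--Lions lemma
\cite[Corollary 4]{Si}, a subsequence converges in
\begin{equation}\label{top}
C([0,T];H^1)\cap L^2(0,T;H^2).
\end{equation}
For each $k$, the symbol of $\PP_{\e,\delta}$ is continuous on $[0,1]^2$. Passing
to the limit in each Fourier coefficient of (\ref{abs}), we see that the limit is
a strong solution for $(\e_*,\delta_*)$.

Define
$$
\Phi(U,t)=\sup_{0\leq s\leq t}\|U\|_{H^1}^2+\int_0^t\|U\|_{H^2}^2ds.
$$
By Lemma \ref{norms}, $\Theta(t)\leq C\Phi(U,t)$ for all values of the
parameters. In view of Proposition \ref{local}(i) and Lemma \ref{norms}, it
suffices to find $\kappa(M)$ such that the solutions are global and
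$\Theta\leq C(M)$. Suppose that this is impossible. Then there are parameters
with $\min\{\e_n,\delta_n\}\leq1/n$ and smooth data with
$\|U_{0,n}\|_{H^3}\leq M$ such that $\Theta$ exceeds $n$ during the lifespan of
the corresponding smooth solution $U_n$. Along a subsequence,
$(\e_n,\delta_n)\to(\e_*,\delta_*)$ with $\e_*\delta_*=0$, and
$U_{0,n}\to U_{0,*}$ in $H^2$.

Apply Theorem \ref{thm1} with the fixed parameters $(\e_*,\delta_*)$ to the data
$U_{0,n}$. The compactness property and a diagonal argument give a global strong
solution $U_*$ for these parameters, with initial value $U_{0,*}$ and with
$\sup_t\Phi(U_*,t)<\infty$. Fix $K$ and $T>0$ such that
$$
K\geq M^2+1+\sup_t\Phi(U_*,t),\qquad\|U_*(T)\|_{H^1}\leq\eta_0/2.
$$

Let $T_n$ be the supremum of the times $t\leq T$ in the lifespan of $U_n$ at
which $\Phi(U_n,t)\leq K$. By Proposition \ref{local}(i)--(ii), there is
$\tau>0$, independent of $n$, such that $U_n$ is smooth on $[0,T_n+\tau]$ and is
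bounded in $L^\infty H^2\cap L^2H^3$ on that interval, uniformly in $n$. In
particular, either $T_n=T$ or $\Phi(U_n,T_n)=K$.

Along a further subsequence, $T_n\to T_\infty$, and $U_n$ converges in the space
(\ref{top}) on $[0,T_\infty+\tau/2]$. The limit is $U_*$, by Proposition
\ref{stab}. Hence
$$
\lim_{n\to\infty}\Phi(U_n,T_n)=\Phi(U_*,T_\infty)\leq K-1.
$$
For large $n$ we thus have $T_n=T$ and $\|U_n(T)\|_{H^1}\leq\eta_0$. By
Proposition \ref{local}(iii), applied from time $T$, the solution $U_n$ is global
and has $\Theta\leq CK+1$. For large $n$ this contradicts the choice of $U_n$.
\end{proof}

\end{document}
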